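# A Trap-Free Variational Algorithm for Optimal Flight Gate Assignment with Quadratically Many Cost Function Calls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the variational quantum eigensolver with the Conditional Value at Risk (CVaR-VQE) for the flight gate assignment problem. Simulations with up to 18 qubits and exact cost evaluation have suggested that the CVaR helps, that entanglement helps, and that the number of cost function calls is not exponential. We prove versions of all three statements for arbitrary problem size. For a CVaR level $\xi\le 1/2$, we give a circuit with $N$ data qubits, one ancilla, $N$ CNOT gates and $2N$ angles for which every local minimum of the cost is global, for every diagonal Hamiltonian. With $k$ branches in place of two, this is possible exactly when $\xi\le 1-1/k$. The smallest circuit depth that removes all traps is $\log_2N+O(1)$. An explicit optimizer finds and certifies an optimal assignment with $O(N^2)$ calls on every instance. It needs cost values to $N+O(1)$ binary digits, and $o(N)$ digits cannot suffice under the randomized exponential time hypothesis. Thus the number of calls is polynomial, while the worst-case number of shots is not.

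## I. Introduction

The variational quantum eigensolver (VQE) [1] trains a parametric circuit in a feedback loop with a classical optimizer. In combinatorial optimization one good measurement outcome is enough, and Barkoutsos *et al.* [2] therefore proposed to average only the best fraction $\xi$ of the outcomes. This average is the Conditional Value at Risk (CVaR). They also showed by example that it can have different local minima than the mean energy.

The flight gate assignment (FGA) problem is an industrial test case for such methods. It has been treated with quantum annealing [3], constraint-preserving mixers [4] and the VQE [5,6]. Our starting point is the study of Chai *et al.* [7], who simulated the CVaR-VQE with a binary encoding and exact cost evaluation on up to 18 qubits. They found that the CVaR outperforms the mean energy and that entangling gates improve the CVaR results. They also saw no exponential growth in the number of cost function calls, but left the asymptotic behavior open. Other numerical work has examined entanglement [8,9], shot noise [10] and classical baselines [11].

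Rigorous results on variational landscapes are mostly negative [12,13], and the general positive ones for quantum circuits rely on exponentially many parameters [14,15]. The closest is due to Lee *et al.* [14], who remove all local optima of MaxCut with $2^{N-1}-1$ angles. They also prove that polynomially many angles cannot do so within their family of circuits unless $\mathrm P=\mathrm{NP}$. In a classical setting, Caramanis *et al.* [16] obtain benign landscapes with polynomially many parameters, using distributions that may be hard to sample. For the tilted loss, a relative of the CVaR, Qiu *et al.* [17] describe a trade-off between trainability and sampling cost.

In this paper, we show that the CVaR removes all spurious local minima with a linear number of parameters and a circuit that is easy to run. We determine exactly when this happens for our ansatz, and we find the necessary depth up to an additive constant. In the evaluation model of Ref. [7], we then prove that $O(N^2)$ calls give the exact optimum of every instance. For the circuit used in Ref. [7] itself, $O(N^3)$ calls suffice. To our knowledge, these are the first such guarantees for the CVaR-VQE. They do not imply a quantum speedup, and we show that the hardness of the problem reappears in the required precision. All results are analytical.

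Section II introduces the problem and its encodings, and Sec. III the cost function and the ansatz. Section IV treats the landscape, the role of entanglement and the number of calls. Section V concludes. The appendices contain the proofs of the lower bounds.

## II. The flight gate assignment problem and its encodings

### A. The problem

Let $F$ be the set of flights and $G$ the set of gates. An assignment $a:F\to G$ has total passenger time

$$
T(a)=\sum_i\left(n_i^{\rm arr}t^{\rm arr}_{a(i)}+n_i^{\rm dep}t^{\rm dep}_{a(i)}\right)+\sum_{i,j}n_{ij}^{\rm trans}\,t_{a(i)a(j)} .
\tag{1}
$$

The $n$'s count arriving, departing and transferring passengers, and the $t$'s are the corresponding walking times. All are nonnegative integers. Flight $i$ blocks its gate during $[t_i^{\rm in},t_i^{\rm out}+t^{\rm buf})$. An assignment is feasible if flights with overlapping intervals have different gates. We assume that one exists, and we seek a feasible assignment that minimizes $T$.

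### B. Encodings

An encoding turns the problem into a diagonal Hamiltonian $\hat H=\sum_zE(z)|z\rangle\langle z|$ on $N$ qubits, with ground energy $E_0$. The binary encoding of Refs. [5,7] uses $\lceil\log_2|G|\rceil$ qubits per flight and adds an integer penalty for each pair of flights in conflict.

The penalty can be avoided. Order the flights by arrival, and let $d_i$ count the earlier flights that still block a gate when flight $i$ arrives. These flights overlap pairwise, so they occupy exactly $d_i$ gates in any feasible assignment. No other earlier flight conflicts with $i$. The number of feasible assignments is therefore

$$
N_{\rm fea}=\prod_i\left(|G|-d_i\right),
$$

which is the standard formula for colorings of an interval graph.

Take $N=\lceil\log_2N_{\rm fea}\rceil$. Read $z$ as an integer modulo $N_{\rm fea}$ and expand it in the mixed radix $(|G|-d_i)_i$. Let the $i$th digit select one of the free gates for flight $i$, and let $E(z)$ be the resulting value of $T$. In this *compact encoding* every string is feasible, every feasible assignment occurs, and $N$ is as small as these conditions allow. The energy need not be a sum of few-qubit terms, which is harmless because the CVaR is computed from measured strings.

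All results below hold for both encodings.

## III. CVaR-VQE with a branch ansatz

Let $p$ be the distribution of the measured data qubits. For $0<\xi\le1$, the CVaR is

$$
C(p)=\frac1\xi\min\Big\{\sum_zq(z)E(z):\ 0\le q\le p,\ \sum_zq(z)=\xi\Big\}.
\tag{2}
$$

This is the infinite-shot limit of the estimator in Refs. [2,7], and $\xi=1$ gives the mean energy. The *fidelity* is the probability $p(E=E_0)$. We have $C\ge E_0$, with equality exactly when the fidelity is at least $\xi$. A *trap* is a local minimum of $C$ in the circuit angles, strict or not, with $C>E_0$.

Define the gain below a threshold $t$ by $f_t(p)=\sum_zp(z)\,(t-E(z))_+$, where $y_+=\max(y,0)$. We use the Rockafellar–Uryasev relation [18],

$$
C(p)\ge t-\frac{f_t(p)}{\xi},\qquad\text{with equality if }\ p(E<t)\le\xi\le p(E\le t).
\tag{3}
$$

To see it, write $\sum qE=\xi t+\sum q\,(E-t)$. The last sum is at least $-f_t(p)$. Under the stated condition, equality is attained by filling all levels below $t$ and taking the remaining mass from level $t$.

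Fix positive weights $w_1,\dots,w_k$ with sum one. The *branch ansatz* is

$$
|\psi(\boldsymbol\theta)\rangle=\sum_{b=1}^k\sqrt{w_b}\,|b\rangle\otimes\bigotimes_{j=1}^NR_Y(\theta_{bj})|0\rangle .
\tag{4}
$$

Only the $kN$ angles are trained. Measuring the data qubits gives $p=\sum_bw_b\mu_b$. Here $\mu_b$ is the product distribution in which bit $j$ equals one with probability $r_{bj}=\sin^2(\theta_{bj}/2)$. The case $k=1$ is the product ansatz.

For $\xi\le1/2$, which includes the levels $0.01$, $0.1$ and $0.25$ of Ref. [7], our standard choice is

$$
k=2,\qquad (w_1,w_2)=(1-\xi,\ \xi).
\tag{5}
$$

To prepare this state, rotate one ancilla to $\sqrt{w_1}|0\rangle+\sqrt{w_2}|1\rangle$. On each data qubit apply $R_Y(\alpha_j)$, a CNOT controlled by the ancilla, and $R_Y(\beta_j)$. Since $XR_Y(\alpha)|0\rangle=R_Y(\pi-\alpha)|0\rangle$, this gives $\theta_{1j}=\beta_j+\alpha_j$ and $\theta_{2j}=\beta_j-\alpha_j+\pi$.

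We call the circuit of Ref. [7] the *ladder ansatz*. It has $l$ layers of $R_Y$ gates separated by linear chains of CNOT gates. Compared with its two-layer version, our circuit has the same number of angles, one more qubit and one more CNOT gate.

## IV. Results

### A. Landscape of the CVaR cost function

**Theorem 1.** *Let $w_{\max}=\max_bw_b$.*

*(a) If $w_{\max}\le1-\xi$, the branch ansatz has no traps, for any $N$ and any real energy function $E$.*

*(b) If $w_{\max}>1-\xi$, it has a trap on FGA instances of arbitrarily large size.*

Hence $k$ branches can be made trap-free exactly when $\xi\le1-1/k$. In particular, neither product states ($k=1$) nor the mean energy ($\xi=1$) is enough.

The mechanism is that the CVaR discards a mass $1-\xi$, so one branch can move freely while the others hold the best solution found so far. This resembles elitism in evolutionary search. The difficulty is to exclude traps at the kinks of $C$, where no branch need be entirely discarded.

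We identify a product distribution with its point $r\in[0,1]^N$. Expectation values are multi-affine in $r$, meaning affine in each coordinate. Let $Q(r)$ be the smallest face of the cube containing $r$. Its vertices form the support of the distribution.

**Lemma 1.** *Let $\Phi:[0,1]^N\to\mathbb R^m$ be multi-affine and not constant on $Q(r)$. Then there are a vector $v\ne0$ and a continuous curve $r(\sigma)$ in $Q(r)$, with $r(0)=r$, such that $\Phi(r(\sigma))=\Phi(r)+\sigma v$ for all small $\sigma$ of either sign.*

*Proof.* In the coordinates with $0<r_j<1$, expand

$$
\Phi(r+u)=\Phi(r)+\sum_{S\neq\emptyset}v_S\prod_{j\in S}u_j .
$$

Choose an inclusion-minimal $S$ with $v_S\ne0$. Set $u_j=0$ outside $S$ and $u_j=|\sigma|^{1/|S|}$ on $S$, reversing one sign if $\sigma<0$. Only the term $\sigma v_S$ survives. ∎

**Lemma 2.** *Let $g\ge0$ be a function on $\{0,1\}^N$ that is not identically zero. If $\mu$ is a local maximum of $\langle g\rangle_\mu$ among product distributions, then $g>0$ on the support of $\mu$.*

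*Proof.* Points arbitrarily close to $\mu$ have full support, and hence positive expectation. Thus $\langle g\rangle_\mu>0$. By Lemma 1, the expectation is constant on the face of $\mu$, since otherwise one sign of $\sigma$ would increase it. So $g$ equals this positive constant at every vertex of the face. ∎

*Proof of Theorem 1(a).* The map $\theta\mapsto\sin^2(\theta/2)$ is continuous and open onto $[0,1]$. A trap in the angles is therefore also a trap in the variables $r_{bj}$.

Suppose $(\mu_1,\dots,\mu_k)$ is a trap. Let $\tau$ be the smallest energy with $p(E\le\tau)\ge\xi$. Then $\tau>E_0$ and $p(E<\tau)<\xi$. Put $D=\{z:E(z)\le\tau\}$ and $f=f_\tau$.

The inequality $p(E<\tau)<\xi$ persists nearby. By Eq. (3), every nearby point with $p(D)\ge\xi$ has $C=\tau-f(p)/\xi$. The trap is thus a local solution of

$$
\text{maximize }\sum_bw_bf(\mu_b)\quad\text{subject to}\quad\sum_bw_b\,\mu_b(D)\ge\xi .
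\tag{6}
$$

For $\lambda\ge0$ define

$$
g_\lambda(z)=(\tau-E(z))_++\lambda\mathbf 1_D(z).
$$

This function is nonnegative, is positive on the ground states, and vanishes outside $D$.

*Case 1: $p(D)>\xi$.* The constraint is inactive, so each $\mu_b$ is a local maximum of $\langle g_0\rangle$. By Lemma 2, every branch is supported on $\{E<\tau\}$. This contradicts $p(E<\tau)<\xi$.

*Case 2: $p(D)=\xi$.* No branch has $\mu_b(D)=0$. Otherwise, moving it slightly to full support would raise both $f(\mu_b)$ and $\mu_b(D)$ from zero, contradicting Eq. (6). Since $\xi<1$, some branch $c$ therefore has $0<\mu_c(D)<1$.

The map $\mu\mapsto(f(\mu),\mu(D))$ is then not constant on the face of $\mu_c$. Lemma 1 gives a curve along which it changes by $\sigma v$. The second component of $v$ cannot vanish, since we could then increase $f$ without changing the constraint. After rescaling $\sigma$, write $v=(-\lambda,1)$. Positive $\sigma$ respects the constraint, so local optimality gives $\lambda\ge0$.

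Now perturb any other branch $b\ne c$ slightly, changing $f(\mu_b)$ by $\delta f$ and $\mu_b(D)$ by $\delta h$. Restore the constraint by moving branch $c$ to $\sigma=-w_b\,\delta h/w_c$. The objective in Eq. (6) changes by

$$
w_b\,(\delta f+\lambda\,\delta h),
$$

and this cannot be positive. Hence $\mu_b$ is a local maximum of $\langle g_\lambda\rangle$, and Lemma 2 gives $\mu_b(D)=1$. This holds for all $b\neq c$, so

$$
\xi=p(D)=1-w_c+w_c\,\mu_c(D)>1-w_c\ge\xi ,
$$

a contradiction. ∎

Part (b) is proved in Appendix A.

Under the hypothesis of part (a), the landscape also has no barriers. Each connected component of $\{C<c\}$ is open and has compact closure on the torus of angles. The minimum over the closure lies in the component, so it is a local and hence a global minimum. From any starting point, the optimum can thus be reached by a path that rises arbitrarily little above the initial cost.

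The way down may be flat to high order. This, together with the nonlinear cost, is why Theorem 1 does not conflict with the no-go result of Ref. [14].

### B. Role of entanglement and circuit depth

We next show that short-range entanglement cannot replace the branches, however many parameters are used.

Let $\mathcal I_n$ be the following instance, with $n$ non-overlapping flights and gates $0,1,2,3$. Each flight has one arriving passenger and no departing ones, and one passenger transfers between each pair of flights. The walking time between gate $0$ and any other gate is one, and among the other gates it is zero. The walk to the baggage claim takes time zero from gate $0$ and time one from the others.

Both encodings use two qubits per flight, so $N=2n$. If $m$ flights are at gate $0$, then

$$
E=(m+1)(n-m)\ \ge\ \frac{n^2}4-\Big(m-\frac n2\Big)^2 .
\tag{7}
$$

The unique ground state has $m=n$ and $E_0=0$.

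By a *depth-$d$ ansatz* we mean a circuit on $|0\cdots0\rangle$ with $d$ layers of disjoint two-qubit gates and any number of single-qubit gates and ancillas. Connectivity is arbitrary, and the gates depend continuously and periodically on the parameters. The circuit ends with an $R_Y$ gate on each data qubit, with its own angle. It may be tailored to the instance.

**Theorem 2.** *Let $n\ge96$ and $2^d\le\xi n/36$. On $\mathcal I_n$, every depth-$d$ ansatz has a trap.*

*Moreover, fix the other parameters arbitrarily and draw the final angles independently and uniformly. With probability at least $1-e^{-n/72}$, the following holds. Along every continuous path from this initial point whose cost stays less than $n^2/72$ above the initial cost, the fidelity is at most*

$$
\min\left\{\xi/36,\ (2/3)^{n/(8\cdot4^d)}\right\}.
$$

The proof is in Appendix A. It uses the concentration of extensive observables in shallow circuits, a tool that also underlies earlier limitations on variational optimization [19,20]. For $d=0$, the theorem covers the product circuit with $T$ gates of Ref. [7].

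The depth bound is sharp. With $N-1$ further ancillas, the control qubit of our two-branch circuit can be spread over $N$ qubits in $\lceil\log_2N\rceil$ CNOT layers. One more layer then couples these qubits to the data. Conversely, for even $N\geq192$, Theorem 2 shows that a trap-free ansatz needs $d>\log_2N-\log_2(72/\xi)$. For fixed $\xi\le1/2$, the least trap-free depth is therefore $\log_2N+O(1)$.

Reference [7] asked how its comparison would change if classically generated correlations were allowed. The distribution of Eq. (4) can be produced by choosing a branch at random, so long-range classical correlation already removes all traps.

A CNOT chain has depth $N-1$ and can create such correlations. The ladder ansatz with $l\ge2$ is accordingly covered by neither theorem, and we do not determine whether it has traps.

### C. Number of cost function evaluations

A *call* returns $C$ at angles chosen by the optimizer. As in Ref. [7], we first take this value to be exact. We assume

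$$
w_{\max}\le1-\xi,\qquad w_k\le\xi .
\tag{8}
$$

The choice in Eq. (5) satisfies both conditions. For $1/2<\xi<1$, so do $\lceil1/(1-\xi)\rceil$ equal weights.

Place the first $k-1$ branches on a string $x$, and let the last branch carry a product distribution $\nu$. Then $p(E<E(x))\le w_k\le\xi$ and $p(E\le E(x))\ge1-w_k\ge\xi$. Equation (3) gives

$$
C=E(x)-\frac{w_k}{\xi}\sum_y\nu(y)\,\Delta(y),\qquad\Delta(y)=(E(x)-E(y))_+ .
\tag{9}
$$

For a prefix $u$, let $W_u$ be the sum of $\Delta(y)$ over all strings that begin with $u$. If $E(x)$ is known, one call with $\nu$ uniform on those strings reveals $W_u$.

The optimizer starts with all branches on an arbitrary string $x$ and makes one call to learn $E(x)$. It then repeats the following round.

1. Obtain $W_\emptyset$ with one call. If it is zero, stop and return $x$.
2. Starting from the empty prefix, repeat $N$ times: obtain $W_{u0}$ with one call and set $W_{u1}=W_u-W_{u0}$. Append $0$ to $u$ with probability $W_{u0}/W_u$, and append $1$ otherwise.
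3. The resulting string $y$ has energy $E(x)-W_y$. Move the branches to $y$ one at a time, and replace $x$ by $y$.

Step 2 is the bitwise sampling method of Jerrum, Valiant and Vazirani [21]. The random lowering of a threshold follows the pattern of Dürr and Høyer's minimum finding [22]. Equation (9) is what makes both available from CVaR values alone.

**Theorem 3.** *Assume Eq. (8). For every energy function $E$, the optimizer stops at a ground state, with fidelity one. For every integer $s\ge0$, with probability at least $1-2^{-s}$ it makes at most*

$$
(N+1)(N+s)+2
$$

*calls. It can be run along a continuous path on which the cost never exceeds the energy of the current string $x$. For integer energies, it suffices that each call has error less than $(w_k/\xi)\,2^{-N-1}$.*

*Proof.* We have $W_\emptyset=0$ exactly when $x$ is optimal. Otherwise the probabilities in step 2 telescope, and $y$ is drawn with probability $\Delta(y)/W_\emptyset$. Each completed round thus lowers the energy strictly, and the algorithm terminates.

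Let $R(x)$ count the strings with energy below $E(x)$. List them as $y_1,\dots,y_R$ in order of nondecreasing energy. Then $R(y_j)\le j-1$, and $\Delta(y_j)$ is nonincreasing in $j$. Chebyshev's sum inequality gives

$$
\mathbb E\,R(y)\le\frac{\sum_j(j-1)\Delta(y_j)}{\sum_j\Delta(y_j)}\le\frac{R-1}2 .
$$

Initially $R<2^N$, and we set $R=0$ after termination. After $N+s$ rounds, $\mathbb E R<2^{-s}$. By Markov's inequality, $R=0$ with probability at least $1-2^{-s}$. Each round takes $N+1$ calls, and the initial call and the final test add two.

Move only one branch at a time. The others then sit on $x$ or $y$ and have total weight at least $1-w_{\max}\ge\xi$. By Eq. (2), $C\le E(x)$ throughout.

Finally, for integer energies every $W_u$ is an integer. It enters Eq. (9) with a coefficient of magnitude at least $(w_k/\xi)2^{-N}$. Rounding therefore recovers all $W_u$, and the initial energy, exactly. ∎

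Reference [7] allowed $50N$ calls, and at its largest size it reached a fidelity of $10\%$ in roughly $90\%$ of the runs. With $s=7$, Theorem 3 gives fidelity one with probability above $99\%$ within the same budget, on every instance with $N\le41$. At $N=18$ the bound is 477 calls, against a budget of 900.

A polynomial bound also holds for the original circuit, if the optimizer may extrapolate and jump over barriers.

**Corollary.** *For the ladder ansatz with any $l\ge1$ and any fixed $0<\xi<1$, an optimizer with polynomial classical overhead finds an optimal assignment with $O(N^3)$ calls, with probability at least $1-2^{-N}$. An accuracy of $O(N\log N)$ binary digits suffices.*

*Proof.* Set all angles outside the last layer to zero. The CNOT gates then act trivially, and every product distribution is available.

Let $f(\boldsymbol\epsilon)$ be the mean of $\Delta$ when bit $j$ of $x$ is flipped independently with probability $\epsilon_j$. Put $\eta=\min(\xi,1-\xi)/N$. If all $\epsilon_j\le\eta$, then $p(x)\ge\max(\xi,1-\xi)$, and Eq. (3) gives $C=E(x)-f(\boldsymbol\epsilon)/\xi$.

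For any $\boldsymbol\epsilon\in[0,1]^N$, the function $\sigma\mapsto f(\sigma\boldsymbol\epsilon)$ is a polynomial of degree at most $N$ that vanishes at zero. Calls at $\sigma=j\eta/N$, for $j=1,\dots,N$, therefore determine $f(\boldsymbol\epsilon)$ by Lagrange interpolation. The interpolation weights have magnitude at most $(N/\eta)^N$. Each $W_u$ is thus obtained from $N$ calls with $O(N\log N)$ digits. Run the optimizer of Theorem 3 with $s=N$. ∎

This proves the non-exponential scaling suggested in Ref. [7], for a suitable optimizer. That work also read the scaling as a sign that FGA can be solved efficiently. The next result shows that this inference fails in the worst case, and that both $\xi<1$ and the high precision are needed.

**Theorem 4.** *Fix $\xi$, and fix either the weights of the branch ansatz or the number of layers of the ladder ansatz. Consider FGA instances with two gates whose passenger numbers and walking times lie in $\{0,1\}$. Suppose that a randomized classical optimizer runs in time $2^{o(N)}$, including its calls. Suppose that on every such instance it returns, with probability at least $2/3$, angles of fidelity at least $2^{-o(N)}$. Assume also one of the following:*

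*(i) each call is answered from $2^{o(N)}$ shots;*

*(ii) the optimizer tolerates errors up to some $\delta=2^{-o(N)}$ in each call;*

*(iii) $\xi=1$, and a call may request any accuracy $2^{-B}$ at a charge of $B$ steps.*

*Then MaxCut on $n$ vertices has a randomized algorithm with running time $2^{o(n)}$.*

The conclusion contradicts the randomized exponential time hypothesis [23]. The proof, in Appendix B, is a routine classical simulation. Under that hypothesis, for the ansatz of Eq. (5), the precision needed by an efficient optimizer is linear in $N$: $N+O(1)$ digits suffice and $o(N)$ do not.

## V. Conclusion and outlook

We have shown that two branches and a CVaR level $\xi\le1/2$ remove every spurious local minimum, for every diagonal Hamiltonian, with only $2N$ angles. Within the branch ansatz, the condition $w_{\max}\le1-\xi$ is necessary and sufficient. Among circuits ending in a rotation layer, the depth $\log_2N+O(1)$ is optimal. With exact evaluation, $O(N^2)$ calls find and certify an optimal flight gate assignment on every instance.

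These guarantees have clear limits. The call bound concerns our optimizer, and we prove no rate for COBYLA or gradient descent. The circuits can be sampled classically, and in the worst case the required precision costs exponentially many shots. Future benchmarks should therefore count shots as well as calls.

It remains open whether the ladder ansatz has traps at fixed $l\geq2$. It would also be useful to test the branch ansatz with finite shots on realistic schedules, and to find classes of instances on which polynomial precision is enough.

## Appendix A: Instances with traps

We work with $\mathcal I_n$. Let $\Pi_i$ project onto flight $i$ being at gate $0$, so that $m=\sum_i\Pi_i$.

**Variance bound.** For a depth-$d$ circuit $U$,

$$
\operatorname{Var}(m)\le2^dn/4 .
\tag{A1}
$$

To prove this, let $L_i$ be the backward light cone of the two qubits of flight $i$, and put

$$
|\phi_i\rangle=U^\dagger(\Pi_i-\langle\Pi_i\rangle)U|0\cdots0\rangle .
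$$

Then $\|\phi_i\|^2=\operatorname{Var}(\Pi_i)\le1/4$. The vector $|\phi_i\rangle$ is supported on basis states whose set of ones is nonempty and contained in $L_i$. Each input qubit lies in at most $2^d$ of the $L_i$, so each basis state occurs in at most $2^d$ of the vectors. Applying the Cauchy–Schwarz inequality to each amplitude gives

$$
\operatorname{Var}(m)=\Big\|\sum_i\phi_i\Big\|^2\le2^d\sum_i\|\phi_i\|^2\le 2^dn/4 .
$$

If $\langle m\rangle\le n/2$, Chebyshev's inequality then yields

$$
\Pr(m=n)\le2^d/n .
\tag{A2}
$$

**Proof of Theorem 1(b).** Let branch $1$ have weight $w>1-\xi$. Put $\kappa=w-(1-\xi)$ and take $n>5/\kappa$. Consider the compact set $\mathcal K$ of angles with $\langle m\rangle_{\mu_1}\le n/2$. It contains a point with all branches at $m=0$, where $C=n$.

Suppose $\langle m\rangle_{\mu_1}=n/2$. For any $q$ admissible in Eq. (2), the part $q_1=\min(q,w\mu_1)$ has mass at least $\xi-(1-w)=\kappa$. Using $E\ge0$, Eq. (7), and Eq. (A1) with $d=0$, we find

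$$
\sum_zq(z)E(z)\ge\sum_zq_1(z)E(z)\ge\frac{\kappa n^2}4-\frac n4>n .
$$

Hence $C>n$ at such points. The minimum of $C$ over $\mathcal K$ therefore lies in the open set $\langle m\rangle_{\mu_1}<n/2$, and it is a local minimum. By Eq. (A2), its fidelity is at most $1-w+1/n<\xi$. So $C>E_0$ there, and the point is a trap. ∎

**Proof of Theorem 2.** If $\langle m\rangle=n/2$, Eqs. (2), (7) and (A1) give

$$
C\ge\frac{n^2}4-\frac{\operatorname{Var}(m)}\xi\ge\frac{n^2}4-\frac{n^2}{144}.
$$

If $\langle m\rangle\le n/3$, concavity of $(m+1)(n-m)$ and $n\ge96$ give

$$
C\le\langle E\rangle\le\Big(\frac n3+1\Big)\frac{2n}3\le\frac{2n^2}9+\frac{n^2}{144}.
$$

The two bounds differ by $n^2/72$. A continuous path that starts with $\langle m\rangle\le n/3$ and rises by less than this amount keeps $\langle m\rangle<n/2$.

Now draw the final angles uniformly. Each $\langle\Pi_i\rangle\in[0,1]$ depends only on the two final angles of flight $i$, so these variables are independent. Averaging a one-qubit basis projector over an $R_Y$ angle gives $I/2$, so each variable has mean $1/4$. Hoeffding's inequality yields

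$$
\Pr\big(\langle m\rangle>n/3\big)\le e^{-2n/144}=e^{-n/72}.
$$

Next we bound the fidelity when $\langle m\rangle\le n/2$. Equation (A2) gives the bound $\xi/36$. In addition, at least $n/4$ flights have $\langle\Pi_i\rangle\le2/3$. Each $L_i$ has at most $2^{d+1}$ qubits, so it meets at most $2\cdot4^d$ light cones, counting itself. We can therefore select greedily at least $n/(8\cdot4^d)$ of these flights with disjoint light cones. Their outcomes are independent, which gives the second bound.

Finally, minimize $C$ over the compact set $\langle m\rangle\le n/2$. This set contains points with $\langle m\rangle\le n/3$, so the minimizer has $\langle m\rangle<n/2$ and is a local minimum. Its fidelity is below $\xi$, so it is a trap. ∎

## Appendix B: The need for high precision

**Proof of Theorem 4.** Take a graph on vertices $1,\dots,n$. For each vertex $i$, create two overlapping flights $i$ and $i'$, with different pairs in disjoint time slots. Use two gates at walking distance one. For each edge $\{i,j\}$ with $i<j$, let one passenger transfer from $i$ to $j'$. There are no other passengers.

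A feasible assignment separates $j$ from $j'$. The passenger of edge $\{i,j\}$ therefore walks exactly when $i$ and $j$ share a gate. Thus $T$ counts the uncut edges, and optimal assignments give maximum cuts.

The binary encoding has $N=2n$, with penalty $n^2$. The compact encoding has $N=n$, with bit $i$ giving the gate of flight $i$. In both, $E$ is a sum of polynomially many two-bit terms, and its range $\Lambda$ is polynomial in $n$.

The branch ansatz is sampled by drawing a branch and then independent bits. In the ladder ansatz, only $l-1$ CNOT gates cross any cut of the line, so the state is a matrix product state of bond dimension at most $2^{l-1}$ [24]. In both cases, samples with total variation error $2^{-B}$, and mean energies with error $2^{-B}$, can be computed in time $\operatorname{poly}(N,B)$. This simulates all calls in cases (i) and (iii) in time $2^{o(N)}$.

For case (ii), Eq. (3) gives

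$$
C=\max_{E_0\le t\le E_0+\Lambda}\Big[t-\frac1\xi\int_{E_0}^tp(E\le t')\,dt'\Big].
$$

A uniform error $\varepsilon$ in the cumulative distribution of the energy thus changes $C$ by at most $\Lambda\varepsilon/\xi$. By the Dvoretzky–Kiefer–Wolfowitz inequality [25], the empirical distribution of $K$ samples has uniform error above $\varepsilon$ with probability at most $2e^{-2K\varepsilon^2}$. Taking $K=O(N\Lambda^2/(\xi\delta)^2)=2^{o(N)}$ samples per call makes all answers accurate to $\delta$, except with probability $2^{-\Omega(N)}$.

In each case, sample the returned state $2^{o(N)}$ times and keep the best string. With probability at least $2/3-o(1)$, it gives a maximum cut. The total time is $2^{o(n)}$. ∎
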